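\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Notation and terminology}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\cores}{cor}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{{\rm ab}}

\begin{document}

\title[Id\`elic class field theory under optimal conditions]{Id\`elic class field theory for 3-manifolds\\ under optimal conditions on links}
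\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the links $\K$ in a closed 3-manifold for which the global reciprocity law and the existence theorem of Niibo and Ueki hold. These links form a strictly larger class than the very admissible ones. The reciprocity law extends to all finite branched covers if and only if $\K$ is very admissible. We classify the finite very admissible links, and prove that the infinite ones are precisely Mihara's stably generic links. For the latter, we extend the reciprocity law to Galois modules and establish Poitou--Tate duality.
\end{abstract}

\keywords{id\`ele, class field theory, 3-manifold, branched covering, Poitou--Tate duality}
\subjclass[2020]{Primary 57M12, 11R37; Secondary 11R34, 57K10}

\maketitle

\section{Introduction}

The purpose of this paper is to find the exact range of validity of id\`elic class field theory for 3-manifolds, with respect to both the link which replaces the set of primes and the covers which replace field extensions.

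Fix a closed, oriented, connected 3-manifold $M$ and a non-empty link $\K\subset M$ with countably many tame components. By a \emph{cover} we mean a connected finite cover $h:N\to M$ branched over a finite sublink of $\K$, and we put $\K_N=h^{-1}(\K)$. The link $\K$ is \emph{admissible} if its components generate $H_1(M)$, and \emph{very admissible} if $\K_N$ is admissible for every cover. Following \cite{Niibo}, Niibo and Ueki \cite{NU} defined the id\`ele class group $C_M=C_{M,\K}$. For every cover there is a reciprocity map
\[\rho_h: C_M/h_*C_N\to \Gal(h^\ab),\]
where $h^\ab$ is the maximal abelian subcover of $h$. Their main results \cite[Theorems 5.4 and 7.4]{NU} assume that $\K$ is very admissible, and assert the statements (a) and (b) below. Our first theorem replaces this assumption by a necessary and sufficient one.

\medskip\noindent
\textbf{Theorem \ref{abelian}} (The reciprocity law and the existence theorem)\textbf{.}
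{\itshape The following are equivalent.
\begin{itemize}
\item[(a)] $\rho_h$ is an isomorphism for every abelian cover $h$.
\item[(b)] $h\mapsto h_*C_N$ is a bijection from the abelian covers to the open subgroups of finite index of $C_M$ in the standard topology.
\item[(c)] In every abelian cover, every deck transformation of prime order preserves a component of $\K_N$.
\item[(d)] Either $\K$ has at most two components and $H_1(\partial V_K)\to H_1(M-\K)$ is onto for each of them, or, in every abelian cover of prime power degree, every cyclic subgroup of the Galois group is the decomposition group of infinitely many knots.
\end{itemize}}

\medskip
Here $V_K$ is a tubular neighborhood of $K$. In an integral homology sphere, (d) is an explicit condition on linking numbers (Corollary \ref{linking}). Every $M$ contains an infinite link which satisfies these conditions without being very admissible (Example \ref{egS3}). Very admissibility is instead the exact condition for the law to hold for all covers.

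\medskip\noindent
\textbf{Theorem \ref{allcovers}} (The reciprocity law for all covers)\textbf{.}
{\itshape The map $\rho_h$ is an isomorphism for every cover $h$, Galois or not, if and only if $\K$ is very admissible.}

\medskip
Later developments of the theory impose further hypotheses. Mihara's class field theory with ray class groups \cite{Mihara} requires $\K$ to be \emph{stably generic}, and the local-global principles of Gropper, Ueki and Wang \cite{GUW1} require a Chebotarev law. The known implications are
\[\text{Chebotarev}\Longrightarrow\text{stably generic}\Longrightarrow\text{very admissible}\]
(\cite{Ueki}, \cite[Section 1.2]{GUW2}). We reverse the second arrow up to an explicit list of exceptions. The list answers the question in \cite[Section 2]{NU} of when a very admissible link can be finite.

\medskip\noindent
\textbf{Theorems \ref{finite} and \ref{frob}} (Very admissible links)\textbf{.}
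{\itshape A finite link is very admissible if and only if it consists of one or both cores of a genus one Heegaard splitting of $M$. For an infinite link, the following are equivalent: it is very admissible; it is stably generic; in every Galois cover, every cyclic subgroup of prime power order is the decomposition group of infinitely many knots.}

\medskip
The restriction to prime powers cannot be removed, and the first arrow cannot be reversed (Example \ref{egZ6}). Finally, we extend the reciprocity law to id\`eles with coefficients in a Galois module (Theorems \ref{nine} and \ref{coeff}). For finite modules the outcome is as follows.

\medskip\noindent
\textbf{Theorem \ref{PT}} (Poitou--Tate duality)\textbf{.}
{\itshape If $\K$ is infinite and very admissible, then every open subgroup of the absolute Galois group of $(M,\K)$ has cohomological dimension two and satisfies Poitou--Tate duality for all finite modules.}

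\medskip
This duality is the second of the two properties asked of a stably Chebotarev link in $S^3$ in the question of \cite[Section 1.2]{GUW1}. It thus holds for every such link.

The paper is arranged as follows. Section 2 produces infinitely many non-split knots in a cover and treats finite links. Section 3 treats infinite links. In Section 4, we introduce id\`eles with coefficients and prove an exact sequence valid for every link. Section 5 contains the reciprocity laws and the existence theorem, and Section 6 the duality. In Section 7, we compute the obstruction to the Hasse norm principle and give examples.

We note what is taken from earlier work. The passage from generation of homology to reciprocity is the argument of \cite{NU}, and its extension to Galois covers is stated in \cite[Section 2]{NU2}. The main point of Theorem \ref{allcovers} is therefore the converse. Pasini \cite{Pasini} compared Poincar\'e--Lefschetz duality for knot groups with the Poitou--Tate sequence, and our passage to the limit follows the usual arithmetic pattern (cf.\ \cite{Milne}). For stably Chebotarev links in $S^3$ and their covers, \cite{GUW1} determines the decomposition groups and uses Lefschetz duality to prove the Hasse principles and the Grunwald--Wang theorem with coefficients in $\F_p$.

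\begin{nota}
Numbers of statements in \cite{NU} refer to the arXiv version. Knots are oriented, and homology is integral unless coefficients are shown. We count $1$ as a prime power.

The letters $L,L'$ denote non-empty finite sublinks of $\K$ containing the branch loci of the covers under discussion. We put $X_L=M-L$ and $Y_L=h^{-1}(X_L)$. By Fox completion, based covers unbranched outside $L$ correspond to subgroups of finite index of $\pi_1(X_L)$. We write $K$ for a component of $\K$ and $J$ for a component of $\K_N$, and put $T_K=\partial V_K$. Whenever finitely many knots are considered together, their tubular neighborhoods are taken disjoint. The compact exterior $E_L=M-\operatorname{Int}V_L$ is homotopy equivalent to $X_L$.

We use two standard facts freely. Filling in components of a link induces a surjection of fundamental groups whose kernel is normally generated by their meridians. The rank of $H_1(X_L)$ is at least the number of components of $L$.
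\end{nota}

\section{Very admissible links}

In this section, we restate very admissibility in terms of the decomposition of knots, and show that it strengthens itself once $\K$ has three components.

\subsection{Decomposition groups}
Let $h:N\to M$ be a Galois cover with group $G$, and let $J$ lie over $K$. The \emph{decomposition group} $G_J$ is the stabilizer of $J$. It is the image of $\pi_1(T_K)\to G$ for a suitable path to the base point (\cite[Chapter 5]{Morishita}). Hence it is abelian, and if $K$ is unbranched, it is generated by the class of $K$. The decomposition groups for a subgroup and for a quotient of $G$ are obtained by intersection and by projection respectively.

A \emph{step} is a cyclic cover $N'\to N$ of prime degree between covers of $M$. We call it an \emph{abelian step} if $N'\to M$ is abelian. A component of $\K_N$ \emph{splits} in the step if its decomposition group in $\Gal(N'/N)$ is trivial. The step is \emph{split} if all components split. A split step is unbranched.

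For a cover $N$, let $R_L(N)\subset H_1(Y_L)$ be the subgroup generated by the images of $H_1(T_J)$ for all $J\subset\K_N$. The group
\[\Cl(N):=H_1(Y_L)/R_L(N)=H_1(N)/\langle [J]\mid J\subset\K_N\rangle\]
is finitely generated, and its subgroups of prime index correspond to the split steps over $N$. Thus we have the following.

\begin{lem}\label{steps}
The link $\K$ is very admissible if and only if no step is split. \qed
\end{lem}

\begin{defn}
We say that $\K$ is \emph{abelian-admissible} if no abelian step is split. Equivalently, in every abelian cover, every deck transformation of prime order lies in a decomposition group.
\end{defn}

A very admissible link is abelian-admissible, and an abelian-admissible link is admissible. If $\K$ is very admissible, then so is every $\K_N$.

\subsection{Non-split knots}
The next lemma allows us to make a character trivial on finitely many tori while keeping it globally non-trivial.

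\begin{lem}\label{lattice}
Let $B$ be a finitely generated abelian group, $p$ a prime, $\chi:B\to\Z/p$ a surjection, and $f_1,\dots,f_r:B\to\Z$ non-zero homomorphisms. There is a subgroup $B'\subset B$ of finite index such that $\chi(B')\neq0$ and, for every $i$,
\[B'\cap\Ker\chi=\{b\in B'\mid f_i(b)\in pf_i(B')\}.\]
In particular, $\chi$ vanishes on each $B'\cap\Ker f_i$.
\end{lem}

\begin{proof}
Take $x_0$ with $\chi(x_0)\ne0$ and $y$ with $f_i(y)\neq0$ for all $i$. For a large integer $t$, the element $x=x_0+pty$ satisfies $\chi(x)\ne0$ and $f_i(x)\neq0$ for all $i$. Put $n=p\prod_i|f_i(x)|$ and $B'=\Z x+nB$. If $b=ax+nb_1$, then $\chi(b)=a\chi(x)$, and $f_i(b)/f_i(x)$ is an integer congruent to $a$ modulo $p$. Hence $f_i(B')=f_i(x)\Z$, and both sides of the asserted equality are given by the condition $p\mid a$.
\end{proof}

\begin{prop}\label{inert}
Suppose that $\K$ has at least three components and is very admissible (resp.\ abelian-admissible).
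\begin{itemize}
\item[(1)] In every step (resp.\ abelian step), infinitely many components do not split. In particular, $\K$ is infinite.
\item[(2)] In every Galois (resp.\ abelian) cover with group $G$, every $g\in G$ of prime power order lies in $G_J$ for infinitely many $J$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Suppose that only finitely many components do not split in such a step $N'\to N$, of degree $p$. Take $L$ with at least three components, containing their images and the branch locus of $N'\to M$. In the very admissible case put $B=H_1(Y_L)$. In the abelian case let $B$ be the image of $H_1(Y_L)$ in $H_1(X_L)$, which has finite index. In both cases $B$ is an abelian quotient of $\pi_1(Y_L)$ of rank at least three, and the step is defined by a surjection $\chi:B\to\Z/p$.

Let $B_J\subset B$ be the image of $\pi_1(T_J)$. If $J$ does not lie over $L$, then $\chi(B_J)=0$. For each of the finitely many $J$ over $L$, the group $B_J$ has rank at most two, so it is killed by some non-zero $f_J:B\to\Z$. Lemma \ref{lattice} gives $B'$ of finite index such that
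\[\chi(B')\neq0,\qquad \chi(B'\cap B_J)=0\quad\text{for all }J\subset\K_N.\]
Let $N_1$ and $N_1'$ be the covers of $N$ corresponding to $B'$ and $B'\cap\Ker\chi$. Then $N_1'\to N_1$ is a step. In the abelian case it is an abelian step, since $N_1'$ corresponds to a subgroup of $H_1(X_L)$. If $J_1\subset\K_{N_1}$ lies over $J$, then the image of $\pi_1(T_{J_1})$ in $B$ is $B'\cap B_J$. Hence the step is split, a contradiction. Since $H_1(X_L)$ is infinite, abelian steps exist, and so $\K$ is infinite.

(2) The case $g=1$ is clear. If $g$ has order $p^k>1$, apply (1) to the step $N/\langle g^p\rangle\to N/\langle g\rangle$. For infinitely many $J$, the group $G_J\cap\langle g\rangle$ is not contained in $\langle g^p\rangle$, and hence equals $\langle g\rangle$.
\end{proof}

The passage from (1) to (2) is the familiar one for cyclic extensions of number fields of prime power degree (cf.\ \cite{AT}).

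\subsection{Finite links}
Part (2) of the next theorem uses two consequences of geometrization: the Poincar\'e conjecture, and the residual finiteness of fundamental groups of compact 3-manifolds (\cite{Hempel2}; see \cite{AFW}). They are used nowhere else in this paper.

\begin{thm}\label{finite}
Suppose that $\K$ is finite, with exterior $E$.
\begin{itemize}
\item[(1)] $\K$ is abelian-admissible if and only if it has at most two components and $H_1(T_K)\to H_1(E)$ is onto for each component $K$.
\item[(2)] $\K$ is very admissible if and only if $E$ is homeomorphic to $S^1\times D^2$ or $S^1\times S^1\times[0,1]$, that is, $\K$ consists of one or both cores of a genus one Heegaard splitting.
\end{itemize}
\end{thm}

\begin{proof}
Under the condition in (1) (resp.\ (2)), each decomposition group in an abelian (resp.\ Galois) cover is the whole Galois group. This proves sufficiency. We prove necessity.

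(1) By Proposition \ref{inert}, $\K$ has at most two components. Let $p$ be a prime. The group $H_1(E,\F_p)$ is the Galois group of an abelian cover, and its non-zero elements have order $p$. So it is the union of the images of the groups $H_1(T_K,\F_p)$. A group is never the union of two proper subgroups. Hence $H_1(E,T_K;\F_p)=0$ for some $K$.

Suppose that there is a second component $K'$. The pair $(E,T_K)$ has Euler characteristic zero and no homology in degrees $0$ and $3$, so $H_2(E,T_K;\F_p)=0$. By Lefschetz duality, $H^1(E,T_{K'};\F_p)=0$. Thus, for every component, the map in (1) is onto modulo every prime, and therefore onto.

(2) Let $N\to M$ be Galois with group $G$. The link $\K_N$ is finite and very admissible, so it has at most two components. Thus $[G:G_J]\leq2$. If equality held, then $\K$ would be a knot, $G_J$ would be normal, and $N/G_J\to M$ would be a split step. Hence $G=G_J$ is abelian. By residual finiteness $\pi_1(E)$ is abelian, and by (1) the map $\pi_1(T_K)\to\pi_1(E)$ is onto.

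An abelian group is not a non-trivial free product. So in a decomposition of $E$ as a connected sum of two manifolds, one summand is simply connected. It has no boundary torus, and hence is $S^3$. Thus $E$ is prime, and since it has boundary, it is irreducible. If $T_K$ is compressible, then $E$ is a solid torus. Otherwise $\pi_1(T_K)\to\pi_1(E)$ is an isomorphism by the loop theorem. A compact irreducible 3-manifold with such a boundary torus is the product $T_K\times[0,1]$ (\cite[Theorem 10.2]{Hempel1}).
\end{proof}

In particular, the only non-empty finite very admissible links in $S^3$ are the unknot and the Hopf link. Every very admissible link containing the trefoil is infinite, as was expected in \cite{NU}.

\section{The Frobenius property}

By the density theorem of Frobenius, every cyclic subgroup of a Galois group of number fields is the decomposition group of infinitely many primes. In this section, we show that the prime power part of this statement characterizes infinite very admissible links.

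\begin{defn}
A Galois cover with group $G$ has the \emph{Frobenius property} if every cyclic subgroup of $G$ of prime power order, including the trivial one, equals $G_J$ for infinitely many $J$.
\end{defn}

Recall that $\K$ is \emph{stably generic} if, for every cover $N$ and every finite sublink $S\subset\K_N$, the components of $\K_N-S$ generate $H_1(N-S)$ (\cite{Mihara}, \cite[Definition 2]{Ueki}).

\begin{thm}\label{frob}
The following are equivalent.
\begin{itemize}
\item[(a)] $\K$ is very admissible and has at least three components.
\item[(b)] $\K$ is stably generic.
\item[(c)] Every Galois cover has the Frobenius property.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b): If the components of $\K_N-S$ do not generate $H_1(N-S)$, then some surjection $H_1(N-S)\to\Z/p$ kills them all. They all split in the resulting step, contrary to Proposition \ref{inert} (1).

(b)$\Rightarrow$(a): Taking $S$ empty shows that $\K$ is very admissible. If $\K$ were finite, then $S=\K$ would give $H_1(M-\K)=0$, which is impossible.

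(c)$\Rightarrow$(a): Clearly $\K$ is infinite. Given a step $N'\to N$ of degree $p$, take a Galois cover of $M$ dominating $N'$, with group $G$. Let $H'\subset H\subset G$ correspond to $N'$ and $N$. Choose $g\in H-H'$ of $p$-power order, and a knot with decomposition group $\langle g\rangle$. Its image in $N$ does not split in $N'$. Lemma \ref{steps} applies.

(a)$\Rightarrow$(c): Let $h:N\to M$ be Galois with group $G$. We may use (b). Write $B_L$ for the $G$-module $H_1(Y_L)/\text{torsion}$, and $\mu_J$ for the meridian of $J$.

\smallskip
\emph{Claim 1. Given a finite sublink $S\subset\K_N$, the meridians of $S$ are linearly independent in $B_L$ for all large $L$.}

By (b), for large $L\supset h(S)$ the components of $h^{-1}(L)-S$ generate $H_1(N)$. By the exact sequence $H_2(N)\to H_2(N,Y_L)\to H_1(Y_L)$, every relation among the meridians of $h^{-1}(L)$ has the form $\sum_J(\Sigma\cdot J)\mu_J=0$ with $\Sigma\in H_2(N)$. If the relation involves only components of $S$, then $\Sigma$ has intersection number zero with a generating set of $H_1(N)$. So all the coefficients vanish.

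\smallskip
\emph{Claim 2. Let $Z\subset G$ be cyclic of order $q=p^k$, where $k\geq0$, and put $\nu=\sum_{z\in Z}z$. Suppose that, for some $L$, the operator $(\sigma-1)\nu$ is non-zero on $B_L$ for every $\sigma\in G-Z$. Then $Z=G_J$ for infinitely many $J$.}

Let $\Pi$ be the quotient of $\pi_1(X_L)$ by $\Ker(\pi_1(Y_L)\to B_L)$. It is an extension of $G$ by $B_L$. Lift a generator of $Z$ to $x_0\in\Pi$. Then $x_0^q\in B_L$, and for $b\in B_L$ we have $(bx_0)^q=\nu b+x_0^q$ in $B_L$. For each $\sigma\notin Z$, the solutions $b$ of
\[(\sigma-1)(\nu b+x_0^q)=0\]
lie in a proper affine subspace of $B_L\otimes\Q$. Finitely many such subspaces cannot cover $B_L$. Hence there are $x=bx_0$ and $m\geq1$ such that
\[(\sigma-1)x^q\notin p^mB_L\quad\text{for all }\sigma\in G-Z.\]
The finite group $G'=\Pi/p^mB_L$ is the Galois group of a cover dominating $N$, and the image $\bar x\in G'$ of $x$ has $p$-power order. An element commuting with $\bar x$ commutes with $\bar x^q$, so its image in $G$ lies in $Z$. By Proposition \ref{inert} (2), infinitely many knots have a decomposition group in $G'$ containing $\bar x$. Such a group is abelian, so its image in $G$ is exactly $Z$.

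\smallskip
\emph{Claim 3. The action of $G$ on $B_L$ is faithful for all large $L$.}

Let $\sigma\in G$ have prime order $\ell$, and put $N_0=N/\langle\sigma\rangle$. The complement of a large finite sublink of $\K_{N_0}$ has first Betti number at least two. Hence there is a cover $N_1\to N$ such that $N_1\to N_0$ is Galois with group $(\Z/\ell)^2$. By Proposition \ref{inert} (2) for $(N_0,\K_{N_0})$, some component of $\K_{N_1}$ unbranched over $N_0$ has a decomposition group containing $\Gal(N_1/N)$. This decomposition group is cyclic, so it equals $\Gal(N_1/N)$. The image $J$ of that component in $N$ therefore satisfies $\sigma J\ne J$. By Claim 1, $\sigma\mu_J=\mu_{\sigma J}\neq\mu_J$ in $B_L$ for large $L$. Thus the kernel of the action has no element of prime order.

\smallskip
By Claim 3, we may apply Claim 2 to $Z=1$. We obtain infinitely many knots with trivial decomposition group; let $J_0$ be one of them. By Claim 1, the elements $\mu_{gJ_0}$ $(g\in G)$ are linearly independent in $B_L$ for large $L$. For any $Z$ and any $\sigma\notin Z$, the cosets $\sigma Z$ and $Z$ are disjoint, so $(\sigma-1)\nu\mu_{J_0}\neq0$. Now Claim 2 gives (c).
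\end{proof}

The abelian counterpart is simpler.

\begin{thm}\label{frobab}
The link $\K$ is abelian-admissible with at least three components if and only if every abelian cover of prime power degree has the Frobenius property.
\end{thm}

\begin{proof}
Suppose that $\K$ is abelian-admissible with at least three components. Let the Galois group $G$ be an abelian $p$-group, and let $g\in G$. Since $\K$ is infinite, for large $L$ some character $H_1(X_L)\to\Z/p$ does not factor through $G$. This gives a surjection $H_1(X_L)\to G\times\Z/p$. By Proposition \ref{inert} (2), infinitely many $K\not\subset L$ satisfy $(g,1)=a[K]$ in $G\times\Z/p$ for some integer $a$. The second coordinate shows $p\nmid a$. So the class of $K$ in $G$ generates $\langle g\rangle$.

Conversely, the Frobenius property forces $\K$ to be infinite. Let $\sigma$ have prime order $p$ in the group $G$ of an abelian cover. The $p$-primary part of $G$ is a quotient of $G$, and the image of $G_J$ in it is the $p$-primary part of $G_J$. The Frobenius property for this quotient gives $\sigma\in G_J$ for some $J$.
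\end{proof}

\begin{cor}\label{linking}
An infinite link $\K$ in an integral homology sphere is abelian-admissible if and only if the following holds. For any distinct components $K_1,\dots,K_r$, any prime power $q$ and any $v\in(\Z/q)^r$, there are another component $K$ and a unit $u\in(\Z/q)^\times$ such that
\[({\rm lk}(K,K_1),\dots,{\rm lk}(K,K_r))\equiv uv\pmod q.\]
\end{cor}

\begin{proof}
For $L=K_1\cup\dots\cup K_r$, the left side is the class of $K$ in $H_1(X_L,\Z/q)=(\Z/q)^r$. Every abelian Galois group of prime power order is a quotient of such a group, and $L$ may be enlarged to exclude any finite set of knots. So the condition is that of Theorem \ref{frobab}.
\end{proof}

\section{Id\`eles with coefficients}

No admissibility condition is imposed on $\K$ in this section. A \emph{module} is a finitely generated abelian group $A$ with an action of the group $G$ of some Galois cover. We fix a non-empty finite sublink $L_0$ containing its branch locus, and consider only $L\supset L_0$. Then $A$ is a local system on each $X_L$.

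\subsection{Local theory}
The cap product with $[T_K]$ gives the local duality
\[H^i(T_K,A)\cong H_{2-i}(T_K,A).\]
If $K\not\subset L_0$, then $A$ extends over $V_K$. The restriction $H^i(V_K,A)\to H^i(T_K,A)$ is injective, since $V_K$ deformation retracts onto a longitude. We regard $H^i(V_K,A)$ as the \emph{unramified subgroup}. If $g\in G$ is the class of $K$, it is isomorphic to $A^g$, $A/(g-1)A$ and $0$ for $i=0,1,2$ respectively. The dual of an unramified class vanishes in $H_{2-i}(V_K,A)$, because $T_K$ bounds $V_K$.

\subsection{Definitions}
Let $\X$ denote the inverse system $(X_L)_L$, and put
\[H^i(\X,A)=\varinjlim_L H^i(X_L,A),\qquad H_i(\X,A)=\varprojlim_L H_i(X_L,A).\]

\begin{defn}
The \emph{id\`ele group} of degree $i$ is $I^i(A)=\bigcup_L I^i_L(A)$, where
\[I^i_L(A)=\prod_{K\subset L}H^i(T_K,A)\times\prod_{K\not\subset L}H^i(V_K,A).\]
Restriction to the tori gives $\Delta^i:H^i(\X,A)\to I^i(A)$. We put
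\[\Sha^i(A)=\Ker\Delta^i,\qquad C(A)=I^1(A)/\im\Delta^1,\qquad U^L(A)=\prod_{K\not\subset L}H^1(V_K,A).\]
\end{defn}

For $a=(a_K)\in I^i(A)$, let $\rho^i_L(a)\in H_{2-i}(X_L,A)$ be the sum of the images of the classes $a_K\cap[T_K]$. Unramified components outside $L$ contribute zero, so the sum is finite. These maps define $\rho^i:I^i(A)\to H_{2-i}(\X,A)$.

For $A=\Z$, duality identifies $H^1(T_K)$ with $H_1(T_K)$, the subgroup $H^1(V_K)$ with $\langle\mu_K\rangle$, and $H^1(X_L)$ with $H_2(M,L)$. Restriction to the tori becomes the boundary map, up to sign. Hence $I^1(\Z)$, $\im\Delta^1$ and $C(\Z)$ are the id\`ele group $I_M$, the principal id\`ele group $P_M$ and the id\`ele class group $C_M$ of \cite{NU}. Moreover, $H_1(\X,\Z)$ is their group $\Gal(M,\K)^\ab$, and $\rho^1$ is their reciprocity map. We write $U^L=U^L(\Z)$.

\subsection{The nine-term sequence}
Let $R_L(A)\subset H_1(X_L,A)$ be the image of $\rho_L^1$. It is generated by the images of all the groups $H_1(T_K,A)$.

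\begin{thm}\label{nine}
{\rm (1)} For every module $A$, there is an exact sequence
\begin{align*}
0&\to H^0(\X,A)\xrightarrow{\Delta^0} I^0(A)\xrightarrow{\rho^0} H_2(\X,A)\\
&\to H^1(\X,A)\xrightarrow{\Delta^1} I^1(A)\xrightarrow{\rho^1} H_1(\X,A)\\
&\to H^2(\X,A)\xrightarrow{\Delta^2} I^2(A)\xrightarrow{\rho^2} H_0(\X,A)\to0.
\end{align*}
{\rm (2)} For every $L$, we have $\Ker\rho_L^1=\im\Delta^1+U^L(A)$ and
\[\Sha^2(A)\cong\Coker\rho^1\cong H_1(X_L,A)/R_L(A).\]
\end{thm}

\begin{proof}
We omit $A$ from the notation.

(1) For $L\subset L'$, put $W=\partial E_L\cup V_{L'-L}\subset E_L$ and
\[I^i_{L,L'}=H^i(W)=\prod_{K\subset L}H^i(T_K)\times\prod_{K\subset L'-L}H^i(V_K).\]
Excision and Poincar\'e--Lefschetz duality give
\[H^{i+1}(E_L,W)\cong H^{i+1}(E_{L'},\partial E_{L'})\cong H_{2-i}(X_{L'}).\]
So the long exact sequence of $(E_L,W)$ reads
\begin{equation}\label{finitelevel}
\cdots\to H^i(X_L)\to I^i_{L,L'}\to H_{2-i}(X_{L'})\to H^{i+1}(X_L)\to\cdots.
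\end{equation}
Up to a sign depending only on $i$, the middle map is $\rho^i_{L'}$. The next map is the composite
\[H_{2-i}(X_{L'})\to H_{2-i}(X_L)\cong H^{i+1}(E_L,\partial E_L)\to H^{i+1}(X_L).\]
Thus, for fixed $L$, these sequences form an inverse system in $L'$.

We claim that the decreasing subgroups $S^i_{L'}=\Ker(H^i(X_L)\to I^i_{L,L'})$ are eventually constant. Only finitely many groups occur as factors of the $I^i_{L,L'}$ up to isomorphism, since $G$ is finite. So one integer $e\geq1$ kills the torsion of all $I^i_{L,L'}$. Choose a term $S=S^i_{L'}$ of minimal rank. For every later term $S'$, the group $S/S'$ is torsion and embeds in one of these products. Hence $eS\subset S'\subset S$. Since $S/eS$ is finite, the claim follows.

Write $S^i$ for the eventual value. For large $L'$ we have exact sequences
\[0\to H^i(X_L)/S^i\to I^i_{L,L'}\to H_{2-i}(X_{L'})\to S^{i+1}\to0.\]
The outer terms are constant systems. The systems formed by $I^i_{L,L'}$ and by its images have surjective transition maps, and the index set is countable. By the Mittag-Leffler criterion, the inverse limit is exact. Splicing, we obtain an exact sequence
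\begin{equation}\label{middlelevel}
\cdots\to H^i(X_L)\to I^i_L\xrightarrow{\rho^i} H_{2-i}(\X)\xrightarrow{\delta_L} H^{i+1}(X_L)\to\cdots,
\end{equation}
in which $\delta_L$ factors through $H_{2-i}(X_L)$. The inclusion $(E_{L'},\partial E_{L'})\subset(E_L,W)$ shows that $\delta_{L'}$ is $\delta_L$ followed by restriction. Hence we may take the direct limit of \eqref{middlelevel} over $L$. Since $H_3(X_L)=H^3(X_L)=0$, this gives (1).

(2) The inclusion $\im\Delta^1+U^L\subset\Ker\rho^1_L$ is clear. Suppose that $\rho^1_L(a)=0$. Then $\delta_L\rho^1(a)=0$, so $\rho^1(a)=\rho^1(a')$ for some $a'\in I^1_L$ by \eqref{middlelevel}, and $a-a'\in\im\Delta^1$ by (1). By \eqref{finitelevel} with $L'=L$, there is $c\in H^1(X_L)$ whose restriction to $T_K$ is $a'_K$ for every $K\subset L$. Then $a'-\Delta^1c\in U^L$, which proves the first equality.

The maps $H_1(X_{L'})\to H_1(X_L)$ are onto, since they come from surjections of fundamental groups. So $H_1(\X)\to H_1(X_L)$ is onto. Its kernel is killed by $\delta_L$, and hence lies in $\im\rho^1$. This computes $\Coker\rho^1$, and (1) identifies it with $\Sha^2$.
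\end{proof}

In particular, for every link $\K$ we have an exact sequence
\begin{equation}\label{classgroup}
0\to C_M\to\Gal(M,\K)^\ab\to\Cl(M)\to0.
\end{equation}
For admissible $\K$, this is \cite[Theorem 5.3]{NU}.

\section{The global reciprocity law and the existence theorem}

In this section, we compute the norm quotient for an arbitrary link, and then prove the first two theorems of the introduction.

\subsection{Norm groups}
For a cover $h:N\to M$, the norm $h_*:I_N\to I_M$ is given at $K$ by the sum of the maps $H_1(T_J)\to H_1(T_K)$, where $J$ lies over $K$. It commutes with $\rho^1$, so it induces $h_*:C_N\to C_M$. Since
\[\Gal(h^\ab)=H_1(X_L)/h_*H_1(Y_L),\]
the map $\rho^1_L$ induces $\rho_h:C_M/h_*C_N\to\Gal(h^\ab)$, which does not depend on $L$.

\begin{prop}\label{norm}
For every link $\K$ and every cover $h$, we have
\[C_M/h_*C_N\cong R_L(M)/h_*R_L(N),\]
and $\rho_h$ is induced by the inclusion $R_L(M)\subset H_1(X_L)$. If $\rho_h$ is onto for every abelian cover, then $\K$ is admissible. If $\K$ is admissible, then $\rho_h$ is an isomorphism if and only if $h_*R_L(N)=h_*H_1(Y_L)$.
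\end{prop}

\begin{proof}
By Theorem \ref{nine} (2), we have $I_M/(P_M+U^L)\cong R_L(M)$, and the image of $h_*I_N$ is $h_*R_L(N)$. Outside $L$, meridians lift to meridians, so $U^L\subset h_*I_N$. This proves the first assertion. If $\K$ is not admissible, there is a split step $h:N\to M$, and $\rho_h=0$ for it. If $\K$ is admissible, then $R_L(M)=H_1(X_L)$, which gives the last assertion.
\end{proof}

\subsection{Arbitrary covers}
The following theorem contains the analogue of the norm limitation theorem of \cite{AT}, together with a converse.

\begin{thm}[The reciprocity law for all covers]\label{allcovers}
The map $\rho_h$ is an isomorphism for every cover $h:N\to M$ if and only if $\K$ is very admissible.
\end{thm}

\begin{proof}
If $\K$ is very admissible, then $R_L(N)=H_1(Y_L)$ for all $N$, and Proposition \ref{norm} applies.

Conversely, suppose that every $\rho_h$ is an isomorphism, so that $\K$ is admissible. Suppose that there is a split step over a cover $h:N\to M$. It is given by a surjection $\chi:B=H_1(Y_L)\to\Z/p$ killing $R_L(N)$. Choose a non-zero homomorphism $\varepsilon:H_1(X_L)\to\Z$. Then $f=\varepsilon\circ h_*:B\to\Z$ is non-zero, since $h_*B$ has finite index.

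Let $B'$ be given by Lemma \ref{lattice} for $\chi$ and $f$, and let $h_1:N_1\to N\to M$ be the corresponding cover. Put $Y_{1,L}=h_1^{-1}(X_L)$. The image of $H_1(Y_{1,L})$ in $B$ is $B'$, while that of $R_L(N_1)$ lies in $B'\cap\Ker\chi$. Therefore
\[\varepsilon(h_{1*}R_L(N_1))\subset pf(B')\subsetneq f(B')=\varepsilon(h_{1*}H_1(Y_{1,L})).\]
By Proposition \ref{norm}, $\rho_{h_1}$ is not an isomorphism, a contradiction.
\end{proof}

\subsection{Abelian covers}
We recall the two topologies of \cite[Sections 6 and 7]{NU} through their open subgroups. A subgroup of $C_M$ is open in the \emph{standard topology} if it contains the image of $U^L\times\prod_{K\subset L}\langle m\mu_K\rangle$ for some $L$ and some $m\geq1$. Thus a subgroup of finite index is open if and only if it contains the image of some $U^L$. The \emph{norm topology} is the group topology generated by the subgroups $h_*C_N$ with $h$ abelian.

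\begin{thm}[The reciprocity law and the existence theorem]\label{abelian}
The following are equivalent.
\begin{itemize}
\item[(a)] $\rho_h:C_M/h_*C_N\to\Gal(h)$ is an isomorphism for every abelian cover $h$.
\item[(b)] $h\mapsto h_*C_N$ is a bijection from the isomorphism classes of abelian covers to the open subgroups of finite index of $C_M$ in the standard topology.
\item[(c)] $\K$ is abelian-admissible.
\item[(d)] Either $\K$ has at most two components and $H_1(T_K)\to H_1(M-\K)$ is onto for each of them, or every abelian cover of prime power degree has the Frobenius property.
\end{itemize}
If they hold, then $C_M\cong\Gal(M,\K)^\ab$, and the subgroups in {\rm (b)} are exactly the open subgroups in the norm topology.
\end{thm}

\begin{proof}
(c)$\Leftrightarrow$(d): This follows from Theorems \ref{finite} (1) and \ref{frobab}.

(c)$\Rightarrow$(a): The link $\K$ is admissible. Let $h$ be abelian. If $h_*R_L(N)\neq h_*H_1(Y_L)$, then some subgroup of prime index of $h_*H_1(Y_L)$ contains $h_*R_L(N)$. This subgroup of $H_1(X_L)$ defines a split abelian step over $N$, contrary to (c). Now apply Proposition \ref{norm}.

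(a)$\Rightarrow$(b): The link $\K$ is admissible by Proposition \ref{norm}. By Theorem \ref{nine} (2), the map $C_M\to H_1(X_L)$ is onto, and its kernel is the image of $U^L$. So the open subgroups of finite index are the preimages of the subgroups of finite index of $H_1(X_L)$, with $L$ varying. By Galois theory, each of them is $\Ker(C_M\to\Gal(h))$ for exactly one abelian cover $h$. By (a), this kernel is $h_*C_N$.

(b)$\Rightarrow$(c): In a split abelian step $N'\to N$, every $V_J$ lifts homeomorphically, so the norm $I_{N'}\to I_N$ is onto. The distinct abelian covers $N'$ and $N$ then have the same norm group in $C_M$, contrary to (b).

The isomorphism $C_M\cong\Gal(M,\K)^\ab$ follows from \eqref{classgroup}. By (b), the family of norm groups is closed under finite intersections and under passing to larger subgroups. This gives the last assertion.
\end{proof}

For infinite very admissible links, we also obtain the law in Artin's original form, in which any finite set of knots may be discarded. Let $Z^L(M)$ and $Z^L(N)$ be the free abelian groups on the components of $\K-L$ and $\K_N-h^{-1}(L)$. Let $P^L(M)\subset Z^L(M)$ consist of the cycles which bound in $X_L$.

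\begin{cor}
If $\K$ is infinite and very admissible, then for every cover $h$ and every $L$ containing its branch locus,
\[Z^L(M)/(P^L(M)+h_*Z^L(N))\cong\Gal(h^\ab).\]
\end{cor}

\begin{proof}
By Theorem \ref{frob}, both $Z^L(M)\to H_1(X_L)$ and $Z^L(N)\to H_1(Y_L)$ are onto.
\end{proof}

\section{The reciprocity law with coefficients and duality}

In this section, we combine the nine-term sequence with the results of Section 3.

\subsection{The reciprocity law with coefficients}
Let $h:N\to M$ be Galois with group $G$. For a $G$-module $A$, put
\[\Phi(G,A)=H_1(G,A)\Big/\sum_{J\subset\K_N}\cores H_1(G_J,A),\]
where $\cores$ is induced by the inclusion $G_J\subset G$.

\begin{thm}\label{coeff}
If $\K$ is very admissible, then for every finitely generated $G$-module $A$ there is an exact sequence
\[0\to C(A)\to H_1(\X,A)\to\Phi(G,A)\to0,\]
and $\Sha^2(A)\cong\Phi(G,A)$. If $\K$ is moreover infinite, the sum defining $\Phi(G,A)$ may be taken over all cyclic subgroups of $G$ together with the decomposition groups of the branched knots.
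\end{thm}

\begin{proof}
By Theorem \ref{nine}, we have to compute $H_1(X_L,A)/R_L(A)$. The cover $Y_L\to X_L$ gives an exact sequence
\[H_1(Y_L,A)\to H_1(X_L,A)\to H_1(G,A)\to0.\]
As $A$ is constant on $Y_L$, the first term is $H_1(Y_L)\otimes A=R_L(N)\otimes A$, which maps into $R_L(A)$. The image of $H_1(T_K,A)$ in $H_1(G,A)$ is $\cores H_1(G_J,A)$, since $\pi_1(T_K)\to G_J$ is onto. So the quotient is $\Phi(G,A)$.

The decomposition group of an unbranched knot is cyclic. Conversely, if $Z\subset G$ is cyclic, then $H_1(Z,A)$ is generated by the corestrictions from its Sylow subgroups. When $\K$ is infinite, these subgroups are decomposition groups by Theorem \ref{frob}.
\end{proof}

\subsection{Poitou--Tate duality}
The \emph{absolute Galois group} of $(M,\K)$ is $\Gamma=\varprojlim_h\Gal(h)$, where $h$ runs through the based Galois covers. Its open subgroups are the absolute Galois groups of the pairs $(N,\K_N)$. Let $D_K\subset\Gamma$ be the image of the profinite completion $\widehat\pi_1(T_K)$; it is defined up to conjugacy. We write $(\ )^\vee=\Hom(\ ,\Q/\Z)$. We first prove an analogue of the Grunwald--Wang theorem.

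\begin{lem}\label{GW}
If $\K$ is infinite and very admissible, then
\[H^1(\X,\Z/n)\to\prod_{K\subset L}H^1(T_K,\Z/n)\]
is onto for every $L$ and every $n\geq1$.
\end{lem}

\begin{proof}
Let $(a_K)_{K\subset L}$ be given. By Theorem \ref{frob}, the components of $\K-L$ generate $H_1(X_L,\Z/n)$. So we can choose $a_K$ for $K\not\subset L$, almost all zero, such that $a=(a_K)$ satisfies $\rho^1_L(a)=0$. By Theorem \ref{nine} (2), we have $a\in\im\Delta^1+U^L(\Z/n)$, as required.
\end{proof}

\begin{thm}[Poitou--Tate duality]\label{PT}
Suppose that $\K$ is infinite and very admissible, and let $A$ be a finite discrete $\Gamma$-module.
\begin{itemize}
\item[(1)] For every $K$, the map $\widehat\pi_1(T_K)\to D_K$ is an isomorphism.
\item[(2)] We have $H^i(\Gamma,A)\cong H^i(\X,A)$ for all $i$, and ${\rm cd}_p\,\Gamma=2$ for every prime $p$.
\item[(3)] There is an exact sequence
\begin{align*}
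0&\to H^0(\Gamma,A)\to\textstyle\prod_K H^0(D_K,A)\to H^2(\Gamma,A^\vee)^\vee\\
&\to H^1(\Gamma,A)\to\textstyle\prod'_K H^1(D_K,A)\to H^1(\Gamma,A^\vee)^\vee\\
&\to H^2(\Gamma,A)\to\textstyle\bigoplus_K H^2(D_K,A)\to H^0(\Gamma,A^\vee)^\vee\to0,
\end{align*}
where $\prod'$ is restricted with respect to the unramified subgroups.
\item[(4)] The groups $\Sha^2(A)$ and $\Sha^1(A^\vee)$ are finite and dual to each other.
\end{itemize}
The same holds for every open subgroup of $\Gamma$, with the corresponding link $\K_N$.
\end{thm}

\begin{proof}
Each $\K_N$ is infinite and very admissible, so it suffices to treat $\Gamma$.

(1) By Lemma \ref{GW}, every character $\pi_1(T_K)\to\Z/n$ extends to $\Gamma$. These characters separate the points of $\widehat\pi_1(T_K)\cong\widehat\Z^2$.

(2) Consider the Cartan--Leray spectral sequences
\[H^r(\Gal(h),H^s(Y_L,A))\Longrightarrow H^{r+s}(X_L,A)\]
for the Galois covers $h$ trivializing $A$, and take the direct limit over $(h,L)$. For the isomorphism, it suffices to show that each $c\in H^s(Y_L,\Z/n)$ with $s>0$ vanishes after enlarging $h$ and $L$. For $s=1$, pass to the cyclic cover defined by $c$ and then to its Galois closure. For $s\geq3$, the group is zero.

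Let $s=2$. By Lemma \ref{GW} for $(N,\K_N)$, there is a cyclic cover $N'\to N$ of degree $n$ whose character has order $n$ on $\pi_1(T_J)$ for every $J$ over $L$. A cover of degree $n$ between tori induces zero on $H^2(\ ,\Z/n)$. For the other $J$, the restriction of $c$ to $T_J$ is already zero, because it factors through $H^2(V_J,\Z/n)=0$. Hence the pull-back of $c$ defines an element of the group $\Sha^2(\Z/n)$ of $(N',\K_{N'})$. By Theorem \ref{nine} (2), this group is $\Cl(N')\otimes\Z/n=0$. So $c$ vanishes on the Galois closure of $N'$ after enlarging $L$.

It follows that ${\rm cd}_p\,\Gamma\leq2$. Equality holds since $\Gamma$ contains $\widehat\Z^2$.

(3) The groups $\Z$ and $\Z^2$ have the same cohomology with finite coefficients as their profinite completions. So (1) gives $H^i(D_K,A)=H^i(T_K,A)$, compatibly with the unramified subgroups. The Kronecker pairing gives $H_j(X_L,A)=H^j(X_L,A^\vee)^\vee$, and hence $H_j(\X,A)=H^j(\Gamma,A^\vee)^\vee$ by (2). Now the sequence is that of Theorem \ref{nine} (1).

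(4) By Theorem \ref{nine} (2), $\Sha^2(A)$ is the finite group $H_1(X_L,A)/R_L(A)$. Its dual is
\[\Ker\Big(H^1(X_L,A^\vee)\to\prod_{K\subset\K}H^1(T_K,A^\vee)\Big).\]
These identifications are compatible with enlarging $L$, and the direct limit of the kernels is $\Sha^1(A^\vee)$.
\end{proof}

For infinite very admissible links, the dictionary of \cite{NU} thus gains the following entries.
\begin{center}
\begin{tabular}{|c||c|}\hline
3-manifolds & number fields\\ \hline\hline
Theorem \ref{frob} (c) & Frobenius' theorem, for prime power orders\\ \hline
Theorem \ref{allcovers} & Artin reciprocity and norm limitation\\ \hline
Lemma \ref{GW} & the Grunwald--Wang theorem\\ \hline
Theorem \ref{PT} & Poitou--Tate duality\\ \hline
\end{tabular}
\end{center}

\section{Remarks}

\subsection{The Hasse norm principle}
Tashiro \cite{Tashiro} proved $P_M\cap h_*I_N=h_*P_N$ for cyclic covers of an integral homology sphere with a very admissible link. Theorem \ref{coeff} gives the obstruction for every $M$ and every cover. In the Galois case it is the analogue of Tate's formula \cite[Section 11.4]{Tate}.

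\begin{cor}
Suppose that $\K$ is very admissible. Let $h:N\to M$ be a cover, $G$ the group of its Galois closure, and $H\subset G$ the subgroup corresponding to $N$. Put $A=\Ker(\Z[G/H]\to\Z)$. Then
\[(P_M\cap h_*I_N)/h_*P_N\cong\Phi(G,A).\]
If $h$ is Galois, this group is $H_2(G,\Z)/\sum_J\cores H_2(G_J,\Z)$. In particular, it vanishes for cyclic covers.
\end{cor}

\begin{proof}
Since $R_L(M)=H_1(X_L)$, the map $\Delta^1$ identifies $H^1(\X,\Z)$ with $P_M$, and similarly for $N$. By Shapiro's lemma and duality, cohomology with coefficients in $\Z[G/H]$ is that of the cover, and the augmentation induces $h_*$. So we have an exact sequence
\[P_N\xrightarrow{h_*}P_M\xrightarrow{\partial}H^2(\X,A)\to H^2(\X,\Z[G/H]),\]
and a corresponding one on each $T_K$.

An element $c\in P_M$ lies in $h_*I_N$ if and only if it is a local norm at every $K$, because unbranched meridians are norms of meridians. This means that $\partial c\in\Sha^2(A)$. Moreover $\Sha^2(A)$ maps to $\Sha^2(\Z[G/H])\cong\Cl(N)=0$, and hence lies in the image of $\partial$. So the quotient in question is $\Sha^2(A)\cong\Phi(G,A)$.

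If $H=1$, then $H_1(G_1,A)\cong H_2(G_1,\Z)$ for every subgroup $G_1\subset G$, compatibly with corestriction. This gives the second formula.
\end{proof}

\subsection{Comparison of the conditions}
For infinite links, we now have
\begin{align*}
\text{Chebotarev}&\Longrightarrow\text{stably generic}\Longleftrightarrow\text{very admissible}\\
&\Longrightarrow\text{abelian-admissible}\Longrightarrow\text{admissible}.
\end{align*}
We show that none of the three one-way implications can be reversed.

\begin{lem}\label{construct}
Let $L_0$ be a finite smooth link in $M$, let $\varphi:\pi_1(X_{L_0})\to G_0$ be a surjection onto a finite group, and let $F\subset G_0$ be a non-empty union of conjugacy classes. There is an infinite link $\K\supset L_0$ with the following properties.
\begin{itemize}
\item[(i)] Every component of $\K-L_0$ has its class in $F$.
\item[(ii)] If $L_0\subset L\subset\K$ and $\gamma\in\pi_1(X_L)$ maps into $F$, then some component of $\K-L$ is freely homotopic to $\gamma$ in $X_L$.
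\end{itemize}
\end{lem}

\begin{proof}
We construct $L_0\subset L_1\subset\cdots$ by adding one knot at a time. Each $L_n$ poses countably many requirements of the form (ii), and we treat all of them in a diagonal order. To meet the requirement $(L_n,\gamma)$ at a stage $m\geq n$, lift $\gamma$ to $\pi_1(X_{L_m})$ and add a smooth knot in $X_{L_m}$ representing the lift. Let $\K$ be the union. Every finite sublink lies in some $L_n$, so (ii) holds for it by lifting.
\end{proof}

\begin{eg}\label{egZ6}
Let $L_0$ be an unknot in a ball of $M$, let $\varphi$ send its meridian to $1\in\Z/6$, and let $F$ consist of the non-generators. In a Galois cover dominating this $\Z/6$-cover, every element of prime power order maps into $F$, and hence generates a decomposition group by (ii). The argument for (c)$\Rightarrow$(a) in Theorem \ref{frob} shows that $\K$ is very admissible, and thus stably generic. However, no component of $\K-L_0$ has class $1\in\Z/6$, whereas the Chebotarev law would require such components to have density $1/6$. The example also shows that Theorem \ref{frob} (c) does not extend to all cyclic subgroups.
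\end{eg}

\begin{eg}\label{egS3}
Let $L_0$ be a trefoil in a ball of $M$, and let $\varphi$ be a surjection onto $S_3$ sending meridians to transpositions. Let $F$ consist of the identity and the transpositions. The commutator subgroup of $\pi_1(X_L)$ maps onto $A_3$, so every class in $H_1(X_L)$ has a representative mapping into $F$. By (ii), $\K$ is abelian-admissible, and Theorem \ref{abelian} applies to it.

In the $S_3$-cover $N$, no decomposition group contains $A_3$. This holds outside $L_0$ by (i), and over $L_0$ because the group is abelian and contains a transposition. So $N\to N/A_3$ is a split step. Thus the preimage of $\K$ fails to be admissible already in the double cover $N/A_3$.
\end{eg}

\begin{eg}
Let $\K\subset S^3$ have at least two components, possibly infinitely many, with all linking numbers zero. It is admissible. Let $h$ be the double cover branched over both components of a sublink $L=K_1\cup K_2$. In $H_1(X_L)=\Z^2$, the image of $H_1(T_{K_i})$ is $\langle\mu_{K_i}\rangle$, and all the other tori have image zero. Hence $h_*R_L(N)=2\Z^2$. By Proposition \ref{norm}, $C_M/h_*C_N$ has order four, while $\Gal(h)$ has order two.
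\end{eg}

It is observed in \cite[Remark 5.9]{NU} that the proof of reciprocity uses only the surjectivity of $I_N\to h_*H_1(Y_L)$, in agreement with Proposition \ref{norm}. That remark goes on to propose the surjectivity of $I_N\to h_*H_1(N)$ as a sufficient condition, which is void over a homology sphere. The last example shows that this second condition does not suffice. Theorem \ref{abelian} and Corollary \ref{linking} give the correct one.

\end{document}
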